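\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\Omg}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathsf{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\dZ}{\mathbb{Z}}
\newcommand{\dT}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\frq}{\mathfrak{q}}
\newcommand{\fra}{\mathfrak{a}}
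\newcommand{\frl}{\mathfrak{l}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The Fournais--Helffer conjecture beyond the radial regime]
{An isoperimetric inequality for the lowest magnetic Neumann eigenvalue
beyond the radial regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fournais and Helffer conjectured that the disk maximizes the lowest magnetic
Neumann eigenvalue among simply-connected planar domains of given area, for
every intensity $b$ of the homogeneous magnetic field. We prove the conjectured
inequality for every smooth simply-connected domain as soon as
$b\ge C\kappa_{\max}^2$, where $\kappa_{\max}$ is the maximum of the signed
curvature of the boundary and $C$ is an absolute constant. We also prove it,
with no restriction on the shape, in a range of fluxes strictly larger than the
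one in which the ground state of the disk is radial. Finally, we prove it for
all $b>0$ at once in a fixed $C^1$-neighbourhood of the disk. In all three
cases equality holds only for disks.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and background}
The disk is the extremal shape in the two classical isoperimetric problems for
the planar Laplacian, those of Faber--Krahn and of Szeg\H{o}--Weinberger.
Erd\H{o}s~\cite{E} showed that it still minimizes the lowest Dirichlet
eigenvalue when a homogeneous magnetic field is switched on. Under the Neumann
condition the field makes the lowest eigenvalue positive, and Fournais and
Helffer~\cite{FH} conjectured that the disk maximizes it among simply-connected
domains of given area. They verified this for each fixed domain in sufficiently
weak and sufficiently strong fields. For strong fields they combined the
asymptotics of Helffer and Morame~\cite{HM} with the Pestov--Ionin
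inequality~\cite{PI}. The resulting threshold depends on the domain in an
uncontrolled way, and the argument degenerates as the domain approaches a disk.

Kachmar and Lotoreichik~\cite{KL} obtained a non-asymptotic bound by means of
the torsion function. For convex domains with total flux below $\pi$, they
estimated the eigenvalue by that of a disk times a geometric factor
$C(\Omg)\ge1$, and they deduced the conjecture for ellipses in this range.
Colbois, L\'ena, Provenzano, and Savo~\cite{CLPS} then proved the conjecture
for all simply-connected domains as long as the disk has a radial ground state.
As far as we know, this is the best general result to date. Both proofs use
real trial functions that are constant on the level lines of the torsion
function, and neither applies once the ground state of the disk carries angular
momentum.

The disk itself is by now well understood, thanks to Helffer and
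L\'ena~\cite{HL} and to L\'ena and Sundqvist~\cite{LS}. The latter proved that
its eigenvalue always lies below the ground-state energy of the half-plane.
Whether the same is true for all simply-connected domains, which is a weaker
statement than the conjecture, is posed in~\cite{LS} as an open question.

\subsection{Magnetic Neumann Laplacian}
By a \emph{domain} we always mean a bounded, simply-connected,
$C^\infty$-smooth domain $\Omg\subset\dR^2$. For $b>0$ we put
$\bA(x):=\frac b2(-x_2,x_1)^\top$ and
\[
 \mu_1^b(\Omg):=\inf_{u\in H^1(\Omg)\setminus\{0\}}
 \frac{\int_\Omg|(-\ii\nabla-\bA)u|^2\dd x}{\int_\Omg|u|^2\dd x}.
\]
Any other vector potential with curl equal to $b$ gives the same number, and
$\mu_1^b(R\,\Omg)=R^{-2}\mu_1^{bR^2}(\Omg)$ for $R>0$. We write $\cB_R$ for the
disk of radius $R$ centered at the origin, and $\cB$ for the one with
$|\cB|=|\Omg|$.

\begin{conj}[Fournais--Helffer]\label{conj}
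For every domain $\Omg$ and every $b>0$,
\begin{equation}\label{eq:FH}
 \mu_1^b(\Omg)\le\mu_1^b(\cB).
\end{equation}
\end{conj}

The disk has a radial ground state precisely when $b|\cB|\le\pi\beta_0$, where
$\beta_0\approx3.85$. This is the range covered by~\cite{CLPS}.

\subsection{On the main results}
We prove~\eqref{eq:FH}, with equality only for disks, in each of the following
situations. Here $\eps_0>0$, $\beta_\star>\beta_0$, and $\eps_\star>0$ are
absolute constants, and $\kappa$ is the signed curvature of $\p\Omg$, positive
for a disk.
\begin{itemize}
\item[(A)] \emph{Strong fields} (Theorem~\ref{thm:strong}):
$\int_I\kappa\le\eps_0$ for every boundary arc $I$ of length at most
$b^{-1/2}$. This holds in particular if
\[
 b\ge\eps_0^{-2}\,\kappa_{\max}^2 .
\]
\item[(B)] \emph{Beyond the radial regime} (Theorem~\ref{thm:beyond}): $\Omg$
is arbitrary and $b|\Omg|\le\pi\beta_\star$.
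\item[(C)] \emph{All fields} (Theorem~\ref{thm:all}): $b>0$ is arbitrary and,
in polar coordinates, $\Omg=\{r<\varrho(\theta)\}$ with
$|\varrho'|\le\eps_\star\varrho$.
\end{itemize}
In (A) nothing is assumed about the negative part of the curvature, the
perimeter, the width of necks, or the distance of $\Omg$ from a disk. Statement
(B) strictly enlarges the range of~\cite{CLPS}. To our knowledge, (C) gives the
first smooth domains other than disks for which~\eqref{eq:FH} is known for
every $b>0$.

The proofs have three ingredients. First, the second shape variation of
$\mu_1^b$ at the disk is negative, modulo translations, on every non-radial
branch of ground states. Second, for strong fields we construct a trial
function whose errors are controlled, uniformly in $b$, by the deviation of the
boundary from a circle. Third, we convert the resulting weak upper bound on the
curvature into closeness to a disk, by a stable version of the Pestov--Ionin
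argument.

We do not prove Conjecture~\ref{conj} in full, and our constants are not
explicit. A counterexample, if there is one, must have flux above
$\pi\beta_\star$, and its boundary must somewhere turn through an angle larger
than $\eps_0$, in the convex direction, within one magnetic length $b^{-1/2}$.

\subsection*{Structure of the paper}
Section~\ref{sec:prelim} collects facts on the operator on the disk and on
inscribed disks. The second variation is studied in Section~\ref{sec:second},
and (B) is proved in Section~\ref{sec:beyond}. In Section~\ref{sec:trial} we
construct the trial function for strong fields. Statements (A) and (C) are
proved in Sections~\ref{sec:strong} and~\ref{sec:all}, respectively.

\section{Preliminaries}\label{sec:prelim}
The letters $c,C$ denote positive constants, which are absolute unless stated
otherwise. We put $\lambda:=\mu_1^b(\cB)$ and
\[
 Q_\Omg[u]:=\int_\Omg\big(|(-\ii\nabla-\bA)u|^2-\lambda|u|^2\big)\dd x,
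\]
and we call the integrand the \emph{energy density}. The
inequality~\eqref{eq:FH} holds strictly if and only if $Q_\Omg$ takes a
negative value. The form $Q_\Omg$ is invariant under dilations that preserve
$b|\Omg|$.

\subsection{Magnetic Neumann Laplacian on a disk}
The lowest Neumann eigenvalue of $-\p_t^2+(t-\xi)^2$ on $(0,\infty)$ attains
its minimum $\Theta_0\approx0.59$ at the single point $\xi_0=\sqrt{\Theta_0}$.
The corresponding eigenfunction $u_0$ with $u_0(0)=1$ satisfies
\begin{equation}\label{eq:moments}
 \int_0^\infty(t-\xi_0)u_0^2\dd t=0,\qquad
 \int_0^\infty(t-\xi_0)^3u_0^2\dd t=\frac16;
\end{equation}
see~\cite[\S3.2]{FH-b}. Let $\cB=\cB_1$, and let $\mu^{b,j}$ be the lowest
eigenvalue on functions of the form $f(r)e^{\ii j\theta}$, $j\in\dZ$. Since
$\mu^{b,-j}=\mu^{b,j}+2jb$, only indices $j\ge0$ can give ground states.

\begin{prop}\label{prop:known}
\begin{itemize}
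\item[(i)] One has $0<\lambda\le\mu^{b,0}<b$. Moreover, $\lambda=\mu^{b,0}$ for
$b\le\beta_0$, and $\lambda=\mu^{b,m}$ with some $m\ge1$ for $b\ge\beta_0$.
\item[(ii)] As $b\to\infty$, $\lambda/b\to\Theta_0$. If $b_n\to\infty$ and
$\mu^{b_n,j_n}/b_n\to\Theta_0$, then $(b_n/2-j_n)/\sqrt{b_n}\to\xi_0$.
\end{itemize}
\end{prop}
The bound $\mu^{b,0}<b$ follows by testing with $e^{-br^2/4}$, and the rest of
(i) is in~\cite{HL}; see also~\cite[Theorem 1.1]{LS}. Item (ii) is part of the
strong-field analysis of the disk in~\cite{BPT} and~\cite[Chapter 5]{FH-b}.

Put $\nu:=\frac12(1-\lambda/b)\in(0,\frac12)$ and let $M$ be Kummer's function.
The equation $(-\ii\nabla-\bA)^2U=\lambda U$ has the smooth solutions
$U_j=f_j(r)e^{\ii j\theta}$ on $\dR^2$, where
\begin{equation}\label{eq:kummer}
 f_j(r)=\mathrm{const}\cdot r^{|j|}e^{-br^2/4}
 M\big(\nu+\max\{0,-j\},\,|j|+1,\,br^2/2\big),\qquad f_j(1)=1 .
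\end{equation}
For these parameters the power series shows that $0<M'<M$ on $[0,\infty)$. Let
$d_j:=f_j'(1)$. Then $Q_\cB[U_j]=2\pi d_j$, and hence $0\le d_j<|j|+b/2$. The
function $g=f_j'-(\frac jr+\frac{br}2)f_j$ is a multiple of $f_{j+1}$, and
$g'+(\frac{j+1}r+\frac{br}2)g=-(\lambda+(2j+1)b)f_j$. At $r=1$ this gives
\begin{equation}\label{eq:rec}
 \Big(\frac b2+j-d_j\Big)\Big(\frac b2+j+1+d_{j+1}\Big)=\lambda+(2j+1)b,
 \qquad j\in\dZ .
\end{equation}
The same intertwining relation underlies the Saint-James formula;
cf.~\cite{HL,LS}.

From now on, for $b\ge\beta_0$, we fix $m\ge1$ with $d_m=0$ and put $U:=U_m$,
\[
 \xi:=\frac b2-m,\qquad\sigma:=\frac b2+m=\xi+2m,\qquad\gamma:=\xi^2-\lambda,
\]
\[
 p_k:=d_{m+k},\qquad n_k:=d_{m-k},\qquad A_k:=k\xi-\gamma,\qquad
 B_k:=k\xi+\gamma .
\]
Expanding~\eqref{eq:rec}, we get for $k\ge0$
\begin{equation}\label{eq:rec2}
\begin{aligned}
 \sigma(p_{k+1}-p_k)&=(2k+1)\xi-\gamma-(k-p_k)(k+1+p_{k+1}),\\
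 \sigma(n_{k+1}-n_k)&=(2k+1)\xi+\gamma+(k-n_k)(k+1+n_{k+1}).
\end{aligned}
\end{equation}
Summation yields
\begin{equation}\label{eq:ST}
\begin{aligned}
 \sigma p_k&=kA_k-S_k,&\qquad S_k&:=\textstyle\sum_{j=1}^{k-1}(j-p_j)(j+1+p_{j+1}),\\
 \sigma n_k&=kB_k+T_k,& T_k&:=\textstyle\sum_{j=1}^{k-1}(j-n_j)(j+1+n_{j+1}).
\end{aligned}
\end{equation}
Since $p_1,n_1\ge0$, we have $|\gamma|\le\xi$. Thus $\xi>0$ and
$\xi(\xi-1)\le\lambda\le\xi(\xi+1)$, which confines $\xi$ to an interval of
length one. The same applies to $b/2-j$ for every $j$ with $d_j=0$.
Consequently,
\begin{equation}\label{eq:rough}
 \xi\asymp\sqrt b,\qquad\sigma\asymp b,\qquad
 0<p_k,n_k\le C(k+\sqrt b)\quad(k\ge2).
\end{equation}
For the last bound, note that the Dirichlet eigenvalues exceed $b$, so that
$U_j$ minimizes $Q_\cB$ for its boundary values, and compare it with
$r^{k+\sqrt b}e^{\ii j\theta}$.

\begin{lem}\label{lem:convex}
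The sequence $p_k/k$, $k\ge1$, is non-decreasing, and
\begin{equation}\label{eq:K}
 \frac{p_k}k\le\frac{k+1}{\xi+k+1},\qquad (2m+\gamma)(1+n_1)\ge\xi^2 .
\end{equation}
\end{lem}
For $\gamma=-\xi$, that is, at a crossing of two branches, the second
inequality was found by another method in~\cite{LS}.
\begin{proof}
For real $j\ge0$ let $z(y):=y\,(M'/M)(\nu,j+1,y)$ and $w:=\nu y/z$. Kummer's
equation gives
\[
 yz'=\nu y-zZ,\quad Z:=z+j-y,\qquad yw'=\nu y-wV,\quad V:=w+y-j-1,
\]
with $z(0)=0$ and $w(0)=j+1$. A dot will denote $\p_j$. If $h$ is smooth up to
$y=0$ and $yh'+Ph=g$ with $P(0)>0$, then
\begin{equation}\label{eq:factor}
 e(y)h(y)=\int_0^y e(t)g(t)\frac{\dd t}{t},\qquad
 e(y):=\exp\int_1^yP(t)\frac{\dd t}{t}.
\end{equation}
In particular, $g>0$ implies $h>0$. From $yV'+wV=(\nu+1)y$ we get $V>0$. The
operator $y\p_y+w+V$ maps $\dot w$, $1-\dot w$, and $\ddot w$ to $w$, $V$, and
$2\dot w(1-\dot w)$, respectively. Hence $0<\dot w<1$ and $\ddot w>0$ for
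$y>0$, and so $\dot z<0$.

Let $j\ge1$. The equation $yZ'+zZ=(\nu-1)y<0$ shows that $Z$ changes sign at
most once, from positive to negative. The operator $y\p_y+z+Z$ maps $1+\dot z$
to $Z$, and $\ddot z$ to $-2\dot z(1+\dot z)$. By~\eqref{eq:factor}, if
$1+\dot z>0$ at $y=b/2$, then $1+\dot z>0$ on $(0,b/2]$, and therefore
$\ddot z(b/2)>0$.

Thus the function $Y(j):=2z(b/2)$ is positive and decreasing, $1/Y$ is convex,
and $Y''(j)>0$ whenever $j\ge1$ and $Y'(j)>-2$. By~\eqref{eq:kummer},
\[
 Y(m+k)=\xi-k+p_k\quad(k\ge0),\qquad Y(m-1)=\xi+1+n_1 .
\]
At some point of $(m,m+1)$ we have $Y'=p_1-1\ge-1$, and $Y$ is convex from that
point on. Hence the sequence $(p_k)_{k\ge0}$ is convex, and $p_k/k$ is
non-decreasing. The convexity of $1/Y$ gives
\[
 \frac1{\xi-k+p_k}\ge\frac1\xi+k\Big(\frac1\xi-\frac1{\xi+1+n_1}\Big).
\]
Dropping $n_1\ge0$ yields the first inequality in~\eqref{eq:K}. For $k=1$ the
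display reads $2(1-p_1)(1+n_1)\ge\xi(p_1+n_1)$. This is the second inequality,
because $\sigma(1-p_1)=2m+\gamma$ and $\sigma(p_1+n_1)=2\xi$.
\end{proof}

\subsection{Disks inscribed in a general domain}
Let $l\mapsto\bx(l)$ be the counterclockwise arc-length parametrization of
$\p\Omg$, and let $\vartheta(l)$ be its tangent angle, so that
$\vartheta'=\kappa$. A \emph{contact point} of an open disk $D\subset\Omg$ is a
point of $\p D\cap\p\Omg$. A closed arc $J\subset\p\Omg$ is a \emph{chord arc}
if its endpoints are two distinct contact points of one such disk $D_J$. The
two radii of $D_J$ ending at these points form a crosscut of $\Omg$, which we
denote by $\Sigma_J$. The next lemma is a finite-scale form of the classical
argument behind the Pestov--Ionin theorem~\cite{PI,HT}.

\begin{lem}\label{lem:chord}
Let $J$ be a chord arc and let $0<d\le|\p\Omg|/4$.
\begin{itemize}
\item[(i)] If a disk $D\subset\Omg$, $D\ne D_J$, has a contact point in the
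interior of $J$, then all its contact points lie in $J$, and its center lies on
the same side of $\Sigma_J$ as $J$.
\item[(ii)] Every point of $\p\Omg$ is within arc distance $d$ of an endpoint
of a chord arc such that both this arc and its complement have length at least
$d$.
\item[(iii)] If $|J|\ge d$, then $J$ contains a chord arc with length in
$[d,2d]$.
\item[(iv)] If $\vartheta(l')-\vartheta(l)\le\omega\le1$ for all $l\le l'$ in
$J$, then the radius of $D_J$ is at least $|J|\,\omega^{-1}\cos\omega$.
\end{itemize}
\end{lem}
\begin{proof}
(i) A point on a radius ending at a contact point has this contact point as a
nearest boundary point, and as the only one unless it is the center. Hence the
closed radius of $D$ ending in the interior of $J$ does not meet $\Sigma_J$.
Neither would a radius ending outside $J$. Both claims follow.

(ii) Split $\p\Omg$ into the closed arcs $I_1=[l-d,l]$, $I_2=[l,l+d]$, and the
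remaining arc $I_3$. Let $F_i\supset I_i$ be the set of points of
$\overline\Omg$ having a nearest boundary point in $I_i$. These closed sets
cover the topological triangle $\overline\Omg$, so they have a common point by
the Knaster--Kuratowski--Mazurkiewicz lemma. This point lies in $\Omg$ and is
the center of a disk with contact points $l_i\in I_i$, $i=1,2,3$. One of the
pairs $(l_1,l_3)$, $(l_2,l_3)$ has the required property.

(iii) By compactness we may assume that $J$ contains no shorter chord arc of
length at least $d$. If $|J|>2d$, apply the construction in (ii) to the
midpoint of $J$. By (i), either $l_3\in J$, or the disk is $D_J$ and we may
take for $l_3$ an endpoint of $J$. Then $[l_1,l_3]$ or $[l_3,l_2]$ is a shorter
chord arc of length at least $d$, a contradiction.

(iv) Let $\omega'\in(0,2\pi)$ be the counterclockwise central angle of $D_J$
from the first endpoint of $J$ to the second. The region bounded by $J$ and its
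chord has two corners of angle $\omega'/2$, so $\int_J\kappa=\omega'$ by the
Gauss--Bonnet formula. Hence $0<\omega'\le\omega$, and on $J$ the angle
$\vartheta$ differs from its initial value by at most $\omega$. The length of
the chord is therefore at least $|J|\cos\omega$. It is also at most $\omega$
times the radius.
\end{proof}

\section{The second variation at the disk}\label{sec:second}
In this section $\cB=\cB_1$ and $b\ge\beta_0$. We show that the second
variation is governed by the numbers
\[
 \Gamma_k:=\frac{A_k^2}{p_k}+\frac{B_k^2}{n_k}-2\xi\sigma,\qquad k\ge2,
\]
and that all of them are positive.

\begin{lem}\label{lem:hadamard}
Let $k\ge2$, and let $\Omg_\eps$ be a smooth family of domains of area $\pi$
with $\Omg_0=\cB$ and with normal velocity $\cos k\theta$ at $\eps=0$. For
$u_1\in C^\infty(\dR^2)$ one has
\[
 Q_{\Omg_\eps}[U+\eps u_1]=\eps^2I_k(u_1)+O(\eps^3),
\]
where $I_k$ is continuous on $H^1(\cB)$. Moreover,
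$I_k(u_1)=-\frac\pi2\Gamma_k$ for
$u_1=\frac{A_k}{2p_k}U_{m+k}-\frac{B_k}{2n_k}U_{m-k}$.
\end{lem}
\begin{proof}
The energy density $e(r)$ of $U$ has integral zero over $\cB$, and
$e'(1)=2\xi\sigma$. Since the area is preserved,
$Q_{\Omg_\eps}[U]=(\int_{\Omg_\eps}-\int_\cB)(e-e(1))
=\pi\xi\sigma\eps^2+O(\eps^3)$. As $Q_\cB[U,\cdot\,]=0$, the expansion holds
with
\[
 I_k(u_1)=\pi\xi\sigma+Q_\cB[u_1]+2\Re\int_{\p\cB}\cos k\theta\;\overline U\,
 \big(\xi(\ii\p_\theta+\tfrac b2)-\lambda\big)u_1\dd\theta .
\]
For $u_1=a_+U_{m+k}+a_-U_{m-k}$ with real $a_\pm$, this equals
$\pi\xi\sigma+2\pi(p_ka_+^2+n_ka_-^2-A_ka_++B_ka_-)$.
\end{proof}

\begin{prop}\label{prop:Gamma}
One has $\Gamma_2>0$ and $\Gamma_k\ge c\,bk^2/(k+\sqrt b)$ for all $k\ge3$.
\end{prop}
\begin{proof}
By~\eqref{eq:ST} and $A_k+B_k=2k\xi$,
\begin{equation}\label{eq:Gamma}
 \Gamma_k=\frac1k\Big(\frac{A_kS_k}{p_k}-\frac{B_kT_k}{n_k}\Big)
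 =\frac\sigma{k^2}\Big(\frac{kA_kS_k}{kA_k-S_k}-\frac{kB_kT_k}{kB_k+T_k}\Big).
\end{equation}

\emph{Step 1: the case $k=2$.}
Write $A=A_2$, $B=B_2$, $u=1-p_1=(2m+\gamma)/\sigma>0$, and
$v=1-n_1=(2m-\gamma)/\sigma$. Then $p_2=2(A-u)/(\sigma+u)$ and
$n_2=2(B+v)/(\sigma-v)$, so $A-u$ and $B+v$ are positive. Since
$u(\sigma+A)-v(\sigma+B)=6\xi\gamma/\sigma$, we obtain
\[
 2\Gamma_2=\frac{Au(\sigma+A)}{A-u}-\frac{Bv(\sigma+B)}{B+v}
 =\frac{6\xi\gamma}\sigma+\frac{u^2(\sigma+A)}{A-u}+\frac{v^2(\sigma+B)}{B+v}.
\]
This is positive if $\gamma\ge0$. Now let $\gamma=-t\xi$ with $0<t\le1$, and
put $\rho=2m/\xi$. Clearing denominators gives
\[
 2(A-u)(B+v)\Gamma_2=uv\,(4\xi\sigma+8\xi^2+2\gamma^2)
 +\frac{6\xi\gamma}\sigma(4\xi^2-\gamma^2).
\]
By~\eqref{eq:K}, $u\ge\xi/(\rho+2-t)$. Hence it suffices to show that
\begin{equation}\label{eq:poly}
 (\rho+t)(\rho+3)-\tfrac32t(4-t^2)(\rho+2-t)>0 .
\end{equation}
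We have $\rho\ge1+t$. Indeed, otherwise $2m+\gamma<\xi$, so~\eqref{eq:K} gives
$\xi<1+n_1$, and then $2m<\xi-\gamma=2\xi-\sigma n_1<2$, which is false. For
$\rho\ge1+t$ the left-hand side of~\eqref{eq:poly} increases with $\rho$. At
$\rho=1+t$ it equals $4-9t+2t^2+\frac92t^3$. This is positive, because
$\frac92t^3+\frac83\ge6t$ and $2t^2+\frac98\ge3t$.

\emph{Step 2: an upper bound on $T_k$.}
Put $N_k:=\sum_{j=1}^{k-1}j(j+1)=(k^3-k)/3$. We claim that
\begin{equation}\label{eq:T}
 T_k\le T_k^*:=(1+\xi^{-1})N_k,\qquad k\ge3 .
\end{equation}

Suppose first that $k\le m$. Put $\nu_j:=(jB_j+T_j^*)/(j\sigma)$ and
$M_j:=\xi^2+\frac13(2j+1)(\xi+1)$ for $j\ge1$. Then $\nu_1=n_1$ and
$\sigma(\nu_{j+1}-\nu_j)=M_j/\xi$. We show that
\begin{equation}\label{eq:super}
 (1-\nu_j)(1+\nu_{j+1})\le1+\xi^{-1}.
\end{equation}
This is trivial if $\nu_j\ge1$. Otherwise it is equivalent to $M_j\le h(\nu_j)$,
where $h(y):=\sigma(1+\xi y^2)/(1-y)$. Since $h'\ge\sigma$ on $[0,1)$ and
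$M_j/\xi\ge\xi+1\ge M_{j+1}-M_j$, it is enough to treat $j=1$. If $\xi\le2$,
then $M_1\le\xi+5\le\sigma\le h(n_1)$, because $m\ge3$. If $\xi\ge2$, we use
$\sigma(1+n_1)=2\xi+2m+\gamma$ and~\eqref{eq:K} to get
\[
 h(n_1)\ge\sigma(1+n_1)(1+\xi n_1^2)\ge2\xi+\xi^2\,\frac{1+\xi n_1^2}{1+n_1}
 \ge2\xi+\xi^2\Big(1-\frac1{4\xi}\Big)\ge M_1 .
\]
By~\eqref{eq:super}, the numbers $n_j^*:=j\nu_j$ satisfy the second relation
in~\eqref{eq:rec2} with $\ge$ in place of equality. Equivalently,
\[
 (\sigma-j-1-n^*_{j+1})(\sigma-j+n^*_j)\le\lambda+(2m-2j-1)b,
\]
whereas equality holds for $n_j,n_{j+1}$. For $j<m$ the right-hand side and the
second factor are positive, so $n_j\le n_j^*$ implies $n_{j+1}\le n_{j+1}^*$.
Thus $n_k\le n_k^*$, which is~\eqref{eq:T}.

Suppose now that $k>m$. Then $n_k<k-m+b/2=k+\xi$. The second inequality
in~\eqref{eq:K} reads $(\sigma+\gamma)^2-\xi^2\ge\sigma\xi^2$, and it implies
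$\xi^2\le\sigma+2\gamma$. Therefore
\[
 T_k<\sigma(k+\xi)-kB_k\le2m(k+1)+\big(2m-(k-1)^2\big)\xi-(k-2)(\xi+\gamma).
\]
As $m\le k-1$, this is at most $2(k^2-1)-(k-1)(k-3)\xi$, which does not exceed
$T_k^*$ for $k\ge4$. For $(k,m)=(3,1)$ we get $T_3<8$. For $(k,m)=(3,2)$,
formula~\eqref{eq:rec} with $j=-1$ and $d_0\ge0$ gives
$n_3\le3+\xi-2\lambda/b$. This improves the displayed bound by at least
$\lambda$, so $T_3\le16-\xi-\xi^2\le17-3\xi\le8+8/\xi$. The proof
of~\eqref{eq:T} is complete.

\emph{Step 3: the case $k\ge3$.}
By Lemma~\ref{lem:convex}, $S_k\ge\sum_{j=1}^{k-1}j(j+1)(1-p_j^2/j^2)$, and
\[
 \Big(1-\frac{p_j^2}{j^2}\Big)^{-1}\le1+\frac{(j+1)^2}{\xi(\xi+2j+2)}
 \le1+\frac{j+1}{2\xi}-\frac1{\xi+4}.
\]
The mean of $j+1$ with respect to the weights $j(j+1)/N_k$ is $(3k+2)/4$. The
inequality between the arithmetic and harmonic means gives $S_k\ge S_k^*$,
where
\[
 \frac{N_k}{S_k^*}:=1+\frac{3k+2}{8\xi}-\frac1{\xi+4}.
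\]
Since $\frac1{\xi+1}-\frac1{\xi+4}\le\frac1{3\xi}$, we arrive at
\[
 \frac1{S_k^*}-\frac1{T_k^*}\le\frac{9k+14}{8(k^3-k)\xi}
 \le\frac{123}{64k^2\xi},\qquad\text{whereas}\qquad
 \frac1{kA_k}+\frac1{kB_k}\ge\frac2{k^2\xi}.
\]
The last expression in~\eqref{eq:Gamma} increases with $S_k$ and decreases with
$T_k$. Put $y:=1/S_k^*-1/(kA_k)$, so that $0<y\le C(k+\xi)/(k^3\xi)$. Then
\[
 \Gamma_k\ge\frac\sigma{k^2}\bigg(\frac1y-\Big(y+\frac5{64k^2\xi}\Big)^{-1}\bigg)
 \ge c\,\frac{\sigma\xi k^2}{(k+\xi)^2}.
\]
By~\eqref{eq:rough}, this is the claim as long as $k/\sqrt b$ is bounded. For
large $k/\sqrt b$ the claim follows from~\eqref{eq:rough} and
$\Gamma_k\ge4k^2\xi^2/(p_k+n_k)-2\xi\sigma$.
\end{proof}

\section{The inequality beyond the radial regime}\label{sec:beyond}
In this section we prove two upper bounds on $\mu_1^b(\Omg)$ and combine them.
The first is useful close to the disk, and the second away from it.

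Let $|\Omg|=\pi$. Among the conformal maps $\Phi$ of $\cB_1$ onto $\Omg$ choose
one for which $\rho:=|\Phi'(0)|$ is maximal, and rotate $\Omg$ so that
$\Phi'(0)=\rho$. Maximality gives $\Phi''(0)=0$. Hence
\[
 \Phi'=\rho+g,\qquad g(z)=\sum_{k\ge2}g_kz^k,\qquad
 \delta(\Omg)^2:=1-\rho^2=\frac1\pi\|g\|^2_{L^2(\cB_1)}
 =\sum_{k\ge2}\frac{|g_k|^2}{k+1}.
\]
The asymmetry $\delta(\Omg)\ge0$ vanishes only for disks. Its smallness does
not require any uniform regularity of the boundary.

\begin{prop}\label{prop:local}
For every $\beta>\beta_0$ there exist $\delta_\beta,c_\beta>0$ such that
\[
 \mu_1^b(\Omg)\le\mu_1^b(\cB_1)-c_\beta\,\delta(\Omg)^2
\]
whenever $|\Omg|=\pi$, $\delta(\Omg)\le\delta_\beta$, and
$b\in[\beta_0,\beta]$.
\end{prop}
\begin{proof}
The constants in this proof depend on $\beta$. They can be chosen independent
of $(b,m)$, since these pairs form a compact set. For a real function $h$ on
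$\cB=\cB_1$, let $\psi_h$ solve $\Delta\psi_h=h$ with zero boundary values. Put
$\Pi:=-\ii\nabla-\bA$, $\nabla^\perp:=(-\p_2,\p_1)^\top$, and
\[
 \mathcal L_h[u]:=-\int_\cB\big(2b\,\nabla^\perp\psi_h\cdot\Re(\bar u\,\Pi u)
 +\lambda h|u|^2\big)\dd x .
\]
Conformal transplantation and a change of gauge turn $Q_\Omg$ into
\[
 \widehat Q[u]=Q_\cB[u]+\mathcal L_h[u]+b^2\int_\cB|\nabla\psi_h|^2|u|^2\dd x,
 \qquad h=|\Phi'|^2-1=\rho h_1+h_2,
\]
where $h_1=2\Re g$, $h_2=|g|^2-\delta^2$, and $\delta=\delta(\Omg)$. Wente's
inequality~\cite{W} states that
$\|\nabla\psi_{\det DG}\|_{L^2}\le C\|DG\|_{L^2}^2$ for
$G\in H^1(\cB;\dR^2)$. Since $|g|^2$ is the Jacobian of a primitive of $g$, we
get
\begin{equation}\label{eq:h12}
 \|h_1\|_{L^2}+\|\nabla\psi_{h_1}\|_{L^2}\le C\delta,\qquad
 \|h_2\|_{L^1}+\|\nabla\psi_{h_2}\|_{L^2}\le C\delta^2 .
\end{equation}

The functional $\mathcal L_{h_1}[U,\cdot\,]$ is represented by the
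$L^2$-function $-2b\nabla^\perp\psi_{h_1}\cdot\Pi U-\lambda h_1U$. This
function contains only the angular momenta $m\pm k$ with $k\ge2$, on which
$Q_\cB$ is coercive. Hence $Q_\cB[\phi]+2\Re\mathcal L_{h_1}[U,\phi]$ has a
minimizer $\phi$ in $H^1(\cB)$ that depends real-linearly on $g$. By elliptic
regularity, $\|\phi\|_{L^\infty}\le C\|\phi\|_{H^2}\le C\delta$. Together
with~\eqref{eq:h12}, this gives
$\widehat Q[U+\phi]=\mathcal Q(g)+O(\delta^3)$, where
\[
 \mathcal Q(g):=\mathcal L_{h_2}[U]+b^2\int_\cB|\nabla\psi_{h_1}|^2|U|^2\dd x
 +2\Re\mathcal L_{h_1}[U,\phi]+Q_\cB[\phi].
\]
This is an $L^2$-bounded real quadratic form in $g$, invariant under
$g(z)\mapsto g(e^{\ii t}z)$. Therefore
$\mathcal Q(g)=\sum_k\mathcal Q(z^k)|g_k|^2$.

To estimate $\mathcal Q(z^k)$, apply Lemma~\ref{lem:hadamard} to the images of
$\cB$ under $z\mapsto(1-(k+1)\eps^2)^{1/2}z+\eps z^{k+1}$. The transplanted
trial function has the form $U+\eps\phi_1+O(\eps^2)$ with smooth $\phi_1$.
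Expanding as above and using that $\phi$ is a minimizer, we find
$(k+1)^2\mathcal Q(z^k)\le-\frac\pi2\Gamma_k$. Proposition~\ref{prop:Gamma}
gives $\Gamma_k\ge c(k+1)$ for all $k\ge2$. Thus
$\widehat Q[U+\phi]\le-c\delta^2+C\delta^3$. Since $U+\phi$ is uniformly
bounded, the claim follows.
\end{proof}

The second bound is a quantitative form of the theorem of~\cite{CLPS}. As
in~\cite{KL,CLPS}, the trial function is constant on the level lines of the
torsion function $v_\Omg$, which solves $-\Delta v_\Omg=1$ in $\Omg$ and
vanishes on $\p\Omg$.

\begin{prop}\label{prop:torsion}
If $|\Omg|=\pi$ and $b>0$, then
$\mu_1^b(\Omg)\le\mu^{b,0}-c_b\,\delta(\Omg)^4$, where $c_b>0$ depends only on
$b$ and is locally bounded away from zero.
\end{prop}
\begin{proof}
Let $t_\star:=\max v_\Omg$ and $a(t):=|\{v_\Omg>t\}|$. The function $a$ is
absolutely continuous, and for almost every $t\in(0,t_\star)$ one has
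$-a'(t)\ge4\pi$ and $\int_{\{v_\Omg=t\}}|\nabla v_\Omg|=a(t)$;
see~\cite[Section 2]{CLPS}. In particular, $t_\star\le\frac14$.

Let $f$ be the radial eigenfunction associated with $\mu^{b,0}$, and define $y$
on $[0,\pi]$ by $y(\pi r^2):=-2\pi rf'(r)/f(r)$. Then
\[
 y(0)=y(\pi)=0,\qquad y'(a)=\mu^{b,0}-\frac{b^2a^2-y(a)^2}{4\pi a}.
\]
Formula~\eqref{eq:kummer}, with $\mu^{b,0}$ in place of $\lambda$, gives
$y=ba(1-2M'/M)$, so that $b^2a^2-y^2\ge c_ba^2$. Define $F$ by $F(0)=1$ and
$F'/F=y(a(t))/a(t)$; then $|\log F|\le b/4$. We use the trial function
$F(v_\Omg)$ in the gauge $-b\nabla^\perp v_\Omg$. By the co-area formula, its
energy minus $\mu^{b,0}$ times its squared norm equals
\[
 \int_0^{t_\star}\Big(\frac{y^2}a+b^2a+\mu^{b,0}a'\Big)F^2\dd t
 =-\int_0^{t_\star}\frac{b^2a^2-y^2}{4\pi a}\,\big(|a'|-4\pi\big)F^2\dd t,
\]
where we subtracted $\int_0^{t_\star}(y(a)F^2)'\dd t=0$. The non-negative
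measure $(|a'|-4\pi)\dd t$ is dominated by $|\mathrm da|$ and has mass
$\pi(1-4t_\star)$. Hence the integral of $a$ with respect to it is at least
$\frac12\pi^2(1-4t_\star)^2$. It follows that
$\mu_1^b(\Omg)\le\mu^{b,0}-c_b(1-4t_\star)^2$.

Finally, let $x_\star+\sum_{n\ge1}a_nz^n$ be a conformal map of $\cB_1$ onto
$\Omg$ with $v_\Omg(x_\star)=t_\star$. Then $\sum n|a_n|^2=1$ and
$|a_1|\le\rho$. Since $v_\Omg+\frac14|x-x_\star|^2$ is harmonic,
$4t_\star=\sum|a_n|^2\le\frac12(1+\rho^2)$. Thus
$1-4t_\star\ge\frac12\delta(\Omg)^2$.
\end{proof}

\begin{thm}\label{thm:beyond}
There is an absolute constant $\beta_\star>\beta_0$ such that
$\mu_1^b(\Omg)\le\mu_1^b(\cB)$ for every domain $\Omg$ and every $b>0$ with
$b|\Omg|\le\pi\beta_\star$. Equality holds only if $\Omg$ is a disk.
\end{thm}
\begin{proof}
Let $|\Omg|=\pi$ and $\delta(\Omg)>0$. For $b\le\beta_0$ we apply
Proposition~\ref{prop:torsion}. Now put $\beta=\beta_0+1$. The continuous
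function $\mu^{b,0}-\mu_1^b(\cB_1)$ vanishes at $b=\beta_0$, so it is smaller
than $c_b\delta_\beta^4$ on some interval $[\beta_0,\beta_\star]$ with
$\beta_0<\beta_\star\le\beta$. On this interval we apply
Proposition~\ref{prop:local} if $\delta(\Omg)\le\delta_\beta$, and
Proposition~\ref{prop:torsion} otherwise.
\end{proof}

\section{A trial function for strong magnetic fields}\label{sec:trial}
In this section and the next we rescale so that $b=1$ and $\cB=\cB_R$ with $R$
large. The results of Sections~\ref{sec:prelim} and~\ref{sec:second} then apply
with $R^2$ in place of $b$. All constants below are independent of $R$.

We use the coordinates $s\in\dT:=\dR/2\pi R\dZ$ and $y\in\dR$ defined by
$\theta=s/R$ and $r=Re^{-y/R}$. For $u=e^{\ii m\theta}\tilde u$,
\[
 Q_\Omg[u]=\iint\big(|\p_y\tilde u|^2+|(-\ii\p_s+X(y))\tilde u|^2
 -\lambda e^{-2y/R}|\tilde u|^2\big)\dd s\dd y,
\]
where $X(y):=\frac R2(1-e^{-2y/R})-\xi_R$ and $\xi_R:=\frac R2-\frac mR$. By
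Proposition~\ref{prop:known}\,(ii), $\xi_R\to\xi_0$ and $\lambda\to\Theta_0$ as
$R\to\infty$. The ground state of $\cB$ corresponds to $\tilde u=f(y)$ with
$f(0)=1$ and $f'(0)=0$, so $f\to u_0$ locally uniformly.
Formula~\eqref{eq:kummer} and the monotonicity of $y\mapsto yM'(y)/M(y)$ give
\begin{equation}\label{eq:decay}
 X\le-f'/f\le X+\xi_R,\qquad\text{and hence}\qquad
 f(t)+|f'(t)|\le Ce^{-2t}\quad(t\ge0).
\end{equation}
Testing $Q_\cB\ge0$ with $\tilde u=e^{\pm\ii s/R}f$, we also get
\begin{equation}\label{eq:current}
 \int_0^\infty Xf^2\dd t=O(R^{-1}).
\end{equation}

For real $\zeta\in C^\infty(\dT)$ let $\Omg_\zeta:=\{r<Re^{\zeta(s)/R}\}$. We
always assume that $|\Omg_\zeta|=\pi R^2$, that is,
\begin{equation}\label{eq:area}
 \int_\dT\big(e^{2\zeta/R}-1\big)\dd s=0,
\end{equation}
and that $\eps:=\|\zeta'\|_\infty$ is small. We smooth $\zeta$ on the magnetic
scale and put
\[
 z:=\tfrac12e^{-|\cdot|}*\zeta,\qquad p:=\frac zR,\qquad q:=z',\qquad
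 \eta:=z''=z-\zeta,\qquad a:=e^p\sqrt{1+q^2}.
\]
Since $\zeta$ vanishes somewhere, $|p|+|q|+|\eta|+|\eta'|\le C\eps$. Let $\tau$
be a number of least modulus such that
$2\pi R\tau-\xi_R\int_\dT(a-1)\dd s\in2\pi\dZ$. Then
\begin{equation}\label{eq:tau}
 |\tau|\le R^{-1}\min\Big\{1,\Big|\int_\dT(a-1)\dd s\Big|\Big\}.
\end{equation}
The symbol $\|\cdot\|$ stands for the norm of $L^2(\dT)$.

\begin{prop}\label{prop:trial}
There are absolute constants $\eps_1,R_1>0$ and $L\ge10$ with the following
property. For $R\ge R_1$ there exist uniformly bounded numbers $c_1,c_2,c_3$,
with $c_1\to\frac13$ as $R\to\infty$, and a function
$\cF(p,q)=c_1q+O(|pq|+q^2)$, all independent of $\zeta$, such that if
$\eps\le\eps_1$ and $\alpha\colon\dT\to\dR$ is Lipschitz, then some
$u\in H^1(\Omg_\zeta)$ satisfies
\[
 Q_{\Omg_\zeta}[u]\le\Lambda+C\cE^2-c\|\alpha\eta\|^2,
\]
where
\begin{align*}
 \Lambda&:=-\int_\dT(\alpha^2)'\cF(p,q)\dd s
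 +\frac1R\int_\dT\alpha^2(c_2p+c_3q)\dd s,\\
 \cE^2&:=\|\alpha'\|^2+\frac1R\int_\dT\alpha^2(p^2+q^2+|\tau|)\dd s .
\end{align*}
Moreover, $u=0$ where $\dist(s,\supp\alpha)>L$, and the energy density of $u$
is non-negative at all points whose radial distance to $\p\Omg_\zeta$ exceeds
$2L$.
\end{prop}
\begin{proof}
\emph{Step 1: straightening the boundary.}
Fix a smooth even probability density $k_0$ supported in $[-1,1]$, and
$\chi\in C_0^\infty([0,1))$ with $\chi(0)=1$. For $g\colon\dT\to\dR$ and
$t\ge0$ put
\[
 Eg(s,t):=\chi(t)\int_\dR k_0(r)g(s+tr)\dd r,\qquad
 \bw[g]:=(g,\,Eg,\,\p_sEg,\,\p_tEg).
\]
We can write $\bw[g]=\mathbf e(t)g+\p_s\bw^\flat[g]$, where
$\mathbf e=(1,\chi,0,\chi')$ and $\bw^\flat[g](\cdot,t)$ is the convolution of
$g$ with a uniformly bounded vector measure supported in $[-1,1]$. Let
$\bW:=(\bw,\bw^\flat)$ and
$\|F\|_\circ^2:=\iint_{t>0}e^{-t}|F|^2\dd s\dd t$. Plancherel's theorem and the
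bounds on $\eta,\eta'$ give
\begin{equation}\label{eq:W}
 \|\bW[g]\|_\circ\le C\|g\|_{H^{1/2}},\qquad|\bW[\eta]|\le C\eps,\qquad
 \|\alpha\bW[\eta]-\bW[\alpha\eta]\|_\circ\le C\|\alpha'\| .
\end{equation}
When the argument of $\bw$ or $\bW$ is omitted, it is $\eta$.

With $h:=e^{-p}\sqrt{1+q^2}$, we define
\[
 \Psi:=ht-z+E\eta,\qquad
 \varphi:=\varphi_0(s)-q\Big(\frac{t^2}2-\xi_Rt\Big),\qquad
 \varphi_0':=\tau-X(-\zeta)-\xi_Ra .
\]
(The same quadratic phase appears in the trial states for corners
in~\cite{KS}.) Then $\Psi(s,0)=-\zeta(s)$ and $\Psi_t=1+O(\eps)$.
By~\eqref{eq:area} and the choice of $\tau$, the function $e^{\ii\varphi}$ is
periodic in $s$. The substitution $\tilde u(s,\Psi(s,t))=e^{\ii\varphi}v(s,t)$
transforms $Q_{\Omg_\zeta}[u]$ into
$\frq_\zeta[v]=\iint_{t>0}H[v]\dd s\dd t$, where
\[
 H[v]=\frac{|D_tv|^2+|\Psi_tD_sv-\Psi_sD_tv|^2}{\Psi_t}
 -\lambda e^{2p}e^{-2(ht+E\eta)/R}\Psi_t|v|^2
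\]
and
\begin{gather*}
 \Psi_t=h+\p_tE\eta,\qquad
 \Psi_s=-q+t\big(\eta\,\p_qh-hq/R\big)+\p_sE\eta,\qquad
 D_t=-\ii\p_t-q(t-\xi_R),\\
 D_s=-\ii\p_s+e^{2p}\int_\eta^{ht+E\eta}e^{-2y/R}\dd y-\xi_Ra
 -\eta\Big(\frac{t^2}2-\xi_Rt\Big)+\tau .
\end{gather*}
Thus $H$ is a Hermitian form in $(v,v_s,v_t)$. We regard $\lambda$ and $\xi_R$
as parameters. The coefficients of $H$ are then smooth functions of
$(p,q,\bw,\tau,R^{-1})$, and they and their derivatives grow at most
polynomially in $t$. Such factors are absorbed by~\eqref{eq:decay}, and we
suppress them in the $O$-terms.

We compare $H$ with
\[
 H^*[v]:=a\Big(\big|v_t+\tfrac qav_s\big|^2
 +\big|\big(-\tfrac\ii a\p_s+X(t)\big)v\big|^2-\lambda e^{-2t/R}|v|^2\Big).
\]
Let $\bw=0$ and $\tau=0$. Then $H=H^*$ if $p=q=0$. We also have $H=H^*$ if
$R^{-1}=0$. Indeed, in that case $D_s=-\ii\p_s+a(t-\xi_R)$, and $ah=1+q^2$
gives $H[v]=a|D_tv+\frac qaD_sv|^2+a^{-1}|D_sv|^2-\lambda a|v|^2$. By Taylor's
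formula,
\begin{equation}\label{eq:taylor}
 H=H^*+\frac1RG(p,q)+\sum_iw_iH_i(p,q)+\sum_{i,j}w_iw_jH_{ij}(p,q,\bw)+\tau K,
 \qquad G(0,0)=0 .
\end{equation}
All these forms also depend on $t$ and $R$, and they obey the same bounds. For
real $v$, the identity $ah-q^2=1$ gives
\begin{equation}\label{eq:Kform}
 K[v]=\big(2X(t)+O(|\bw|+R^{-1})\big)v^2 .
\end{equation}

\emph{Step 2: expansion of the energy.}
Let $N:=\|\alpha\eta\|_{H^{1/2}}$, so that $\|\alpha\bW\|_\circ\le C(N+\cE)$.
We have
\[
 H[\alpha f]=\alpha^2H[f]+\Psi_t(\alpha')^2f^2-(\alpha^2)'\Psi_sff' .
\]
The last two terms integrate to
$-\frac12\int(\alpha^2)'q\dd s+O(\cE N+\cE^2)$. In the first term we
insert~\eqref{eq:taylor}.
\begin{itemize}
\item The equation for $f$ gives $\int_0^\infty H^*[f]\dd t=0$ for every $s$.
\item We have $\int_0^\infty G[f]\dd t=c_2p+c_3q+O(p^2+q^2)$, which defines
$c_2$ and $c_3$.
\item By~\eqref{eq:Kform}, \eqref{eq:current}, and $\tau^2\le|\tau|/R$, the
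form $\tau K$ contributes $O(\cE N+\cE^2)$.
\item In the terms linear in $\bw$ we write $w_i=e_iq'+\p_sw_i^\flat$. Put
\[
 g_0(p,q):=\sum_i\int_0^\infty e_iH_i(p,q)[f]\dd t,\qquad
 \cF_0(p,q):=\int_0^qg_0(p,r)\dd r .
\]
Since $p'=q/R$, we have $g_0q'=\p_s\cF_0(p,q)+O(q^2/R)$. Integrating by parts
in $s$, we find that these terms contribute
\[
 -\int(\alpha^2)'\cF_0\dd s
 -\sum_i\iint\alpha^2\eta\,w_i^\flat\,\p_qH_i[f]\dd s\dd t+O(\cE N+\cE^2).
\]
\end{itemize}
The last double integral and the terms containing $H_{ij}$ are quadratic in
$\alpha\bW$. We freeze their coefficients at $(p,q,\bw)=0$ and replace
$\alpha\bW$ by $\bW[\alpha\eta]$, using~\eqref{eq:W}. With $\cF:=\cF_0+q/2$ we
obtain
\begin{equation}\label{eq:exp1}
 \frq_\zeta[\alpha f]=\Lambda+\fra[\alpha\eta]+O(\eps N^2+\cE N+\cE^2).
\end{equation}
Here $\fra$ is a translation-invariant quadratic form, independent of $\zeta$
and $\alpha$, with $|\fra[g]|\le C\|g\|_{H^{1/2}}^2$.

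Let us compute $c_1=\frac12+g_0(0,0)$. The number $g_0(0,0)$ is the derivative
at $\eta=0$ of $\int H[f]\dd t$, taken with $p=q=\tau=0$ and
$\bw=\eta\mathbf e$. To first order, this perturbation consists of two parts.
The first is the substitution $y=t+\eta\chi(t)$, which moves the endpoint from
$0$ to $\eta$. As $f$ is a critical point of the one-dimensional energy, its
contribution is minus the energy density of $f$ at $0$. The second is the
addition of $-\eta(1+t^2/2-\xi_Rt)$ to $X$. By~\eqref{eq:moments},
\[
 g_0(0,0)=\lambda-\xi_R^2-\int_0^\infty(2+t^2-2\xi_Rt)Xf^2\dd t
 \longrightarrow-\frac16,\qquad\text{so that}\quad c_1\to\frac13 .
\]

Next, let $\|\phi\|_*^2:=\frq_0[\phi]+\iint e^{-2t/R}|\phi|^2$. This is
equivalent to the squared magnetic $H^1$-norm on $\cB$, and
$\|\phi\|_\circ+\|\nabla\phi\|_\circ\le C\|\phi\|_*$. The equation for $f$ and
an integration by parts in $s$ give
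\[
 \iint H^*[\alpha f,\phi]=-\iint\alpha\eta f'\bar\phi
 +O(\|\alpha'\|\,\|\phi\|_*).
\]
Together with~\eqref{eq:taylor} and~\eqref{eq:W}, this yields
\begin{equation}\label{eq:exp2}
 \Re\frq_\zeta[\alpha f,\phi]=\frl[\alpha\eta,\phi]
 +O\big((\eps N+\cE)\|\phi\|_*\big),
\end{equation}
where
\[
 \frl[g,\phi]:=\Re\iint\Big(\sum_iw_i[g]\,H_i(0,0)[f,\phi]-gf'\bar\phi\Big),
 \qquad|\frl[g,\phi]|\le C\|g\|_{H^{1/2}}\|\phi\|_* .
\]

\emph{Step 3: the corrector.}
We claim that for large $R$ and every real $g\in H^{1/2}(\dT)$ there is a
function $\phi$ with
\begin{equation}\label{eq:corrector}
 \|\phi\|_*\le C\|g\|_{H^{1/2}},\qquad
 \cJ(g,\phi):=\fra[g]+2\frl[g,\phi]+\frq_0[\phi]\le-c\|g\|^2_{H^{1/2}} .
\end{equation}
By translation invariance, it suffices to treat one non-zero multiple $g$ of
$\cos\omega s$ for each $\omega=k/R$, $k\ge0$, by a function $\phi$ containing
only the frequencies $\pm\omega$.

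For $\omega\le1$ we have $\frl[g,gf]=(c_1+O(\omega))\|g\|^2$ and
$\frq_0[gf]\le C\omega^2\|g\|^2$. We take $\phi=-K_0gf$ with a large absolute
constant $K_0$. Then~\eqref{eq:corrector} holds for $\omega\le\omega_0$, where
$\omega_0>0$ is a small absolute constant.

Let $\omega>\omega_0$. We may assume that $k\ge3$. Take
$\zeta_\iota=\iota\cos\omega s+O(\iota^2)$, where the last term is the constant
determined by~\eqref{eq:area}, and take $\alpha=1$. For small $\iota>0$ we have
\[
 \eta=\iota g\quad\text{with}\quad g=-\frac{\omega^2}{1+\omega^2}\cos\omega s,
 \qquad N_g^2:=\|g\|_{H^{1/2}}^2\asymp R\omega,\qquad
 |\Lambda|+\cE^2\le C\iota^2 .
\]
A point has zero capacity, so the function $u_1$ in Lemma~\ref{lem:hadamard}
can be cut off radially near the origin so that still $I_k(u_1)\le-\Gamma_k$.
We rescale the trial function of that lemma, with the parameter $\iota/R$, and
express it in the coordinates of Step 1, choosing $\varphi_0$ with mean zero.
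It takes the form $f+\iota\phi+O(\iota^2)$, where $\phi$ decays exponentially
in $t$ and contains only the frequencies $\pm\omega$. We insert it
in~\eqref{eq:exp1} and~\eqref{eq:exp2}, divide by $\iota^2$, and let
$\iota\to0$. By Proposition~\ref{prop:Gamma},
\[
 \cJ(g,\phi)\le-R^{-2}\Gamma_k+C(1+N_g+\|\phi\|_*)
 \le-cN_g^2+CR^{-1/2}N_g(N_g+\|\phi\|_*).
\]
Since $\omega>\omega_0$, Proposition~\ref{prop:known}\,(ii) gives
$\frq_0[\phi]\ge c\|\phi\|_*^2$. With the bounds on $\fra$ and $\frl$, the last
display first implies $\|\phi\|_*\le CN_g$, and then~\eqref{eq:corrector} for
large $R$.

\emph{Step 4: conclusion.}
Take $\phi$ from~\eqref{eq:corrector} for $g=\alpha\eta$. Multiply it by one
member of a quadratic partition of unity with gradients $O(1/L)$, which equals
$1$ where $\max\{t,\dist(s,\supp\alpha)\}\le L/2$ and vanishes where this
maximum exceeds $L$. Let $R\ge L$. By the IMS formula and $\frq_0\ge0$, the
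value $\frq_0[\phi]$ increases by at most $CL^{-2}N^2$. By~\eqref{eq:decay},
the value $\frl[g,\phi]$ changes by $O(e^{-L/2}N^2)$. We fix $L$ so large
that~\eqref{eq:corrector} survives. For the truncated function we have
$\frq_\zeta[\phi]\le\frq_0[\phi]+C\eps\|\phi\|_*^2$. Hence, by~\eqref{eq:exp1}
and~\eqref{eq:exp2},
\[
 \frq_\zeta[\alpha f+\phi]\le\Lambda-cN^2+C(\eps N^2+\cE N+\cE^2).
\]
For small $\eps_1$ this gives the asserted inequality. For $t\ge L$ the trial
function equals $\alpha f$, and $|f'|\ge2f$ there by~\eqref{eq:decay}.
Therefore
$H[\alpha f]\ge\alpha^2\big((f')^2/\Psi_t-\lambda e^{2p}\Psi_tf^2\big)\ge0$.
Finally, the points with $t\le L$ are at radial distance at most $2L$ from the
boundary.
\end{proof}

Our first application uses a weight $\alpha$ that slightly favours the parts of
the boundary farthest from the center.

\begin{prop}\label{prop:near}
There are absolute constants $\eps_2,R_2>0$ such that the following holds. If
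$R\ge R_2$, $0<\|\zeta'\|_\infty\le\eps_2$, and the barycenter of $\Omg_\zeta$
is the origin, then $\mu_1^1(\Omg_\zeta)<\mu_1^1(\cB_R)$.
\end{prop}
\begin{proof}
At first we make no assumption on the barycenter. Take $\alpha^2=1+Kp$ with a
real constant $K$ such that $K^2\le R$ and $|K|\eps$ is small.
By~\eqref{eq:area},
\[
 \Big|\int_\dT p\dd s\Big|\le CR^{-2}\|\zeta\|^2
 \le C\big(\|p\|^2+R^{-2}\|\eta\|^2\big).
\]
By~\eqref{eq:tau}, it follows that
$R|\tau|\le C(\|p\|^2+\|q\|^2+R^{-2}\|\eta\|^2)$. Since $(\alpha^2)'=Kq/R$ and
$\int q=\int pq=0$, Proposition~\ref{prop:trial} gives, for large $R$,
\begin{equation}\label{eq:near}
 Q_{\Omg_\zeta}[u]\le-\frac KR\big(c_1\|q\|^2-c_2\|p\|^2\big)
 +\frac CR\big(\|p\|^2+\|q\|^2\big)-c\|\eta\|^2,
\end{equation}
with $c,C$ independent of $K$.

To identify $c_2$, let $\Omg_\zeta$ be a translate of $\cB_R$ by a vector
tending to zero. Then the left-hand side of~\eqref{eq:near} is non-negative,
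and $\|q\|/\|p\|\to1$. The choices $K=\pm\sqrt R$ give
$|c_1-c_2|\le CR^{-1/2}$.

Now let the barycenter be the origin, that is,
$\int_\dT e^{3\zeta/R}e^{\ii s/R}\dd s=0$. Together with~\eqref{eq:area}, this
shows that the projection of $\zeta$ onto the frequencies $0,\pm1/R$ has norm
at most $C\eps\|\zeta\|$. Hence
$\|p\|^2\le\frac14\|q\|^2+C\eps^2(\|p\|^2+\|\eta\|^2)$, and so
$\|p\|^2\le\frac12\|q\|^2+\|\eta\|^2$. We fix a large $K$, then a small
$\eps_2$ and a large $R_2$. Then~\eqref{eq:near} yields
$Q_{\Omg_\zeta}[u]\le-R^{-1}\|q\|^2<0$.
\end{proof}

\section{The inequality for strong magnetic fields}\label{sec:strong}
We now pass to general domains and prove the main result of the paper.

\begin{thm}\label{thm:strong}
There is an absolute constant $\eps_0>0$ with the following property. Let
$\Omg\subset\dR^2$ be a bounded, simply-connected, $C^\infty$-smooth domain and
let $b>0$. Assume that
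\[
 \int_I\kappa\dd l\le\eps_0\qquad
 \text{for every arc $I\subset\p\Omg$ with $|I|\le b^{-1/2}$},
\]
which is the case if $b\ge\eps_0^{-2}\kappa_{\max}^2$. Then
$\mu_1^b(\Omg)\le\mu_1^b(\cB)$, and equality holds only if $\Omg$ is a disk.
\end{thm}

We argue by contradiction. After rescaling to $b=1$, there is a sequence of
domains $\Omg$, none of them a disk, with areas $\pi R^2$, such that
\begin{equation}\label{eq:contra}
 Q_\Omg\ge0,\qquad
 \vartheta(l')-\vartheta(l)\le o(1)\quad\text{for }0\le l'-l\le1 .
\end{equation}
We suppress the index of the sequence. All $o(1)$ terms are uniform along
$\p\Omg$, and all statements refer to sufficiently late members of the
sequence. The total curvature is $2\pi$, so $|\p\Omg|\to\infty$. By
Lemma~\ref{lem:chord}\,(iv),
\begin{equation}\label{eq:short}
 \text{if $J$ is a chord arc and $1\le|J|=O(1)$, then the radius of $D_J$
 tends to $\infty$.}
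\end{equation}
Such arcs exist by Lemma~\ref{lem:chord}\,(ii) and (iii). Hence $R\to\infty$.

Let $L$ be as in Proposition~\ref{prop:trial}. We call an arc
$I\subset\p\Omg$ \emph{free} if each of its points at arc distance at least $3$
from its ends is within arc distance $1$ of a contact point of a disk
$D\subset\Omg$ of radius larger than $10L$. Subarcs of free arcs are free. The
next lemma says that on the scale $R$ a free arc has curvature at most $1/R$.

\begin{lem}\label{lem:turn}
Under the assumptions~\eqref{eq:contra}, every free arc $I$ with $|I|\le R$
satisfies
\[
 \int_I\kappa\dd l\le\frac{|I|}R+o(1).
\]
\end{lem}
\begin{proof}
Fix a small $\delta>0$ and put $\ell:=\delta^{-2}$. Suppose first that
$I=[l_1,l_2]$ satisfies
\begin{equation}\label{eq:flat}
 |I|\le\delta R,\qquad|\vartheta-\vartheta(l_1)|\le\delta\quad\text{on }I.
\end{equation}
We claim that
\begin{equation}\label{eq:turn}
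 \int_I\kappa\dd l\le\frac{|I|}R+C\delta^2 .
\end{equation}
For $|I|\le10\ell$ this follows from~\eqref{eq:contra}, so let $|I|>10\ell$.
Place the origin on the inner normal at $\bx(l_1)$, at distance $R$ from this
point. Then $I$ is a graph $r=Re^{\zeta(s)/R}$ over an interval $[s_1,s_2]$,
and
\[
 \zeta'=-\tan\psi,\qquad\psi:=\vartheta-\frac sR-\frac\pi2=O(\delta).
\]
Extend $\zeta$ smoothly to $\dT$ so that~\eqref{eq:area} holds and
$\|\zeta'\|_\infty\le C\delta$. Let $\alpha$ equal $1$ on
$[s_1+2\ell,s_2-2\ell]$, vanish outside $[s_1+\ell,s_2-\ell]$, and be linear in
between. Let $u$ be given by Proposition~\ref{prop:trial}. It is supported in
the sector $S$ spanned by $I$ and the origin. Its extension by zero belongs to
$H^1(\dR^2\setminus I)$, and hence restricts to an element of $H^1(\Omg)$.

The part of $\supp u$ within radial distance $2L$ of $I$ lies in
$\overline\Omg$. To see this, note that the relevant part of $I$ is divided
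into subarcs of length at most $3$ by contact points of disks of radius larger
than $10L$. From the ends of such a subarc draw the inward radial segments of
length $3L$, and join their other ends by a segment. These three segments lie
in the closures of the two disks. Together with the subarc they form a Jordan
curve in $\overline\Omg$, whose interior lies in $\Omg$ by simple connectivity.
Consequently, the energy density of $u$ is non-negative almost everywhere on
$S\setminus\Omg$, and
\[
 0\le Q_\Omg[u]\le Q_{\Omg_\zeta}[u]\le\Lambda+C\cE^2
 \le-c_1\int_\dT(\alpha^2)'q\dd s+C\delta^2 .
\]
By~\eqref{eq:contra}, $\psi\le\psi(s_1)+o(1)$ on $[s_1,s_1+3\ell]$ and
$\psi\ge\psi(s_2)-o(1)$ on $[s_2-3\ell,s_2]$. Since
$q=\frac12e^{-|\cdot|}*\zeta'$, we get $q\ge-\psi(s_1)-C\delta^2$ where
$\alpha'>0$, and $q\le-\psi(s_2)+C\delta^2$ where $\alpha'<0$. Therefore
$\psi(s_2)-\psi(s_1)\le C\delta^2$. As $s_2-s_1\le(1+C\delta)|I|$, this
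proves~\eqref{eq:turn}.

Now split a general free arc with $|I|\le R$ successively into maximal pieces
satisfying~\eqref{eq:flat}. Every piece except the last has length $\delta R$
or total curvature $\pm\delta$. By~\eqref{eq:turn}, it therefore has negative
total curvature or length at least $\delta R/2$. There are at most $2/\delta$
pieces of the second kind. Summing~\eqref{eq:turn} over them and over the last
piece gives $\int_I\kappa\dd l\le|I|/R+C\delta$. Since $\delta$ is arbitrary,
the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
\emph{Step 1: large disks.}
Fix a small $\delta>0$. By Lemmas~\ref{lem:turn}
and~\ref{lem:chord}\,(iii),\,(iv), every free chord arc of length at least
$\delta R$ contains a chord arc whose disk has radius at least
$(1-3\delta^2)R$. Since $|\Omg|=\pi R^2$, any two disks in $\Omg$ with radii
$(1-O(\delta^2))R$ have centers at distance $O(\delta^2R)$. This has the
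following consequence.
\begin{itemize}
\item[($*$)] If a chord arc $J$ and its complementary arc both contain a free
chord arc of length at least $\delta R$, then $D_J$ has radius at least
$(1-C\delta^2)R$.
\end{itemize}
Indeed, consider the two large disks obtained from these arcs. By
Lemma~\ref{lem:chord}\,(i), the segment joining their centers meets $\Sigma_J$.
The common point is at distance at least $(1-C\delta^2)R$ from $\p\Omg$, and it
lies on a radius of $D_J$ ending at $\p\Omg$.

\emph{Step 2: all arcs are free.}
Call a chord arc $J$ a \emph{neck} if $D_J$ has radius at most $10L$ and both
$J$ and its complement have length at least $1$. Suppose that a neck $J_0$
exists, and let $J$ be a shortest neck contained in it.

The arc $J$ is free. Indeed, apply Lemma~\ref{lem:chord}\,(ii) with $d=1$ to a
point of $J$ at distance at least $3$ from its ends. If the resulting disk had
radius at most $10L$, then we would find a shorter neck inside $J$. This is
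clear if the disk is $D_J$, and it follows from Lemma~\ref{lem:chord}\,(i)
otherwise.

Moreover, $|J|\ge\delta R$. Otherwise, Lemmas~\ref{lem:turn}
and~\ref{lem:chord}\,(iv) with $\omega=\frac12$ would give $|J|\le10L$,
contrary to~\eqref{eq:short}.

The complementary arc of $J_0$ is also a neck, and the same reasoning applies
to it. By ($*$), the radius of $D_{J_0}$ is at least $(1-C\delta^2)R$, a
contradiction. Hence there are no necks, and by Lemma~\ref{lem:chord}\,(ii)
every arc is free.

\emph{Step 3: closeness to a circle.}
By Lemma~\ref{lem:chord}\,(ii) with $d=\delta R$ and by ($*$), every boundary
point is within distance $\delta R$ of a contact point of a disk of radius at
least $(1-C\delta^2)R$. All such disks coincide up to $O(\delta^2R)$. Since
$\delta$ is arbitrary, placing the origin at the barycenter of $\Omg$ gives
\begin{equation}\label{eq:annulus}
 0\in\Omg,\qquad|\bx(l)|=(1+o(1))R .
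\end{equation}
The function $\psi:=\vartheta-\arg\bx-\pi/2$ is periodic, and we may assume
that it vanishes at a point where $|\bx|$ is maximal. We have
$|\bx|'=-\sin\psi$ and, by Lemma~\ref{lem:turn},
\[
 \psi(l')-\psi(l)\le3(l'-l)/R+o(1)\qquad\text{for }0\le l'-l\le R .
\]
Suppose that $|\psi|$ reaches the value $2\delta$. By periodicity, there is an
arc along which $\psi$ passes from $\delta$ to $2\delta$, or from $-2\delta$ to
$-\delta$, while staying between these values. Its length is at least
$\delta R/4$. Along it $|\bx|$ changes by at least
$\frac14\delta R\sin\delta$, which contradicts~\eqref{eq:annulus}.

Thus $\psi=o(1)$, and so $\Omg=\Omg_\zeta$ with $0<\|\zeta'\|_\infty=o(1)$. By
Proposition~\ref{prop:near}, $Q_\Omg$ takes a negative value. This
contradicts~\eqref{eq:contra}.
\end{proof}

\section{The case of nearly circular domains}\label{sec:all}
Nearly circular domains in the sense of Fuglede~\cite{Fu} are a standard test
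for isoperimetric conjectures; see~\cite{FNT} for the related problem of the
Robin Laplacian with a negative parameter. The point of the next theorem is
that the neighbourhood of the disk does not depend on the field.

\begin{thm}\label{thm:all}
There is an absolute constant $\eps_\star>0$ with the following property. If
$\Omg=\{r<\varrho(\theta)\}$, where $\varrho$ is a smooth, positive,
$2\pi$-periodic function with $|\varrho'|\le\eps_\star\varrho$, then
\[
 \mu_1^b(\Omg)\le\mu_1^b(\cB)\qquad\text{for all }b>0 .
\]
If equality holds for some $b>0$, then $\Omg$ is a disk.
\end{thm}
\begin{proof}
Let $|\Omg|=\pi$, so that $|\varrho-1|\le C\eps_\star$. The total curvature of
an arc of length at most $b^{-1/2}$ does not exceed $2\eps_\star+2b^{-1/2}$.
Put $\beta:=\max\{16\eps_0^{-2},\beta_0+1\}$ and require
$\eps_\star\le\eps_0/4$. Then Theorem~\ref{thm:strong} applies for $b\ge\beta$.
By the Schwarz lemma, the conformal radius of $\Omg$ at the origin is at least
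$\min\varrho$, so $\delta(\Omg)^2\le C\eps_\star$. For small $\eps_\star$,
Proposition~\ref{prop:local} therefore covers $\beta_0\le b\le\beta$. The range
$b\le\beta_0$ is covered by Theorem~\ref{thm:beyond}.
\end{proof}

\begin{remark}
Theorem~\ref{thm:all} applies to all ellipses whose ratio of axes is below an
absolute constant larger than one. For them it removes the restriction on the
field in the comparison with the disk of equal area proved in~\cite{KL}.
Moreover, $\mu_1^b(\cB)<\Theta_0b$ for all $b>0$ by~\cite{LS}. Hence
$\mu_1^b(\Omg)<\Theta_0b$ under the assumptions of any of
Theorems~\ref{thm:beyond}, \ref{thm:strong}, and~\ref{thm:all}.
\end{remark}

\end{document}
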